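\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\cat}{\mathcal}
\newcommand{\kore}{\textbf}
\newcommand{\unity}{\mathbf{1}}
\newcommand{\tensor}{\otimes}
\newcommand{\cotensor}{\mathbin{\Box}}
\newcommand{\ideal}{\overline}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Br}{Bar}
\DeclareMathOperator{\Cobar}{Cobar}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\gr}{gr}
\newcommand{\fromzero}{\setcounter{subsection}{-1}\setcounter{equation}{-1}}

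\title[The range of Poincar\'e duality]
{The range of Poincar\'e duality for locally constant factorisation
  algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{section}{-1}

\begin{abstract}
Matsuoka proved a Poincar\'e and a Verdier type theorem for positive
locally constant factorisation algebras in a complete filtered stable
category.
We replace positivity by a weaker condition of local nilpotence.
For a t-structure, the condition says that the algebra is connective
and its augmentation ideal is nilpotent on $\pi_0$.
We then prove a converse, with no assumption of boundedness or
finiteness.
Over any field, on a connected manifold of dimension $n\ge 3$,
Poincar\'e duality holds for all boundary conditions if and only if
the algebra is of this kind or its augmentation ideal lies in degrees
$\le -n$.
The same holds for $n=2$ in characteristic zero.
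\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\fromzero

This paper asks for which algebras the main theorems of Matsuoka's
\cite{matsuoka} are true.
We first weaken their hypothesis in the generality in which they were
proved.
We then determine, over a field, the whole range in which Poincar\'e
duality holds.

\subsection{Poincar\'e duality for factorisation algebras}
Let $A$ be an augmented locally constant factorisation algebra on a
manifold $M$ of dimension $n$.
Its compactly supported homology $A^+(U)=\int^c_UA$ is contravariant
in $U$.
The restriction $A^!$ of $A^+$ to disks is the Koszul dual coalgebra,
whose stalks are the $n$-fold bar constructions of the stalks of $A$.
Poincar\'e duality asks that $A^+$ be computable by cutting $U$ into
pieces.
The model is Lurie's nonabelian Poincar\'e duality for sheaves of
spaces \cite{ha}.

In a stable category, the pieces of $A$ are glued by a geometric
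realisation and those of $A^+$ by a totalisation, and the tensor
product commutes only with the former.
Some hypothesis of convergence is therefore needed.
Call $A$ \kore{positive} if the augmentation ideals of its stalks lie
in filtration $\ge 1$.

\begin{theorem}[Matsuoka {\cite[Section 4.2]{matsuoka}}]
\label{thm:matsuoka}
In a complete filtered symmetric monoidal stable category, $A^+$
satisfies excision if $A$ is positive, and $A\mapsto A^+$ is an
equivalence from positive algebras to copositive coalgebras.
\end{theorem}

Ayala and Francis \cite{pkd} formulate duality for cobordisms, using
factorisation cohomology, and show that it amounts to the convergence
of a Goodwillie tower.
They obtain it when the augmentation ideal is connected and, over a
field, when the algebra is $(-n)$-coconnective.
In a footnote of \cite{primer} they express the expectation that
duality is confined to these two ranges.
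Amabel \cite{amabel} extends the connected case to other operads.
For the local theory, Heuts \cite{heuts} identifies the largest domain
of Koszul duality with the nilcomplete algebras, which leaves the
problem of recognising them.

\subsection{The Poincar\'e and the Verdier theorems without positivity}
We consider homology $A(W,S)$ of a compact $n$-manifold $W\subset M$
with a support condition along a part $S$ of its boundary.
We say that $A$ \kore{satisfies duality} if all these objects satisfy
excision in the coalgebraic sense (Definition \ref{def:duality}).
The case $S=\partial W$ is excision for $A^+$.
The case $S=\varnothing$ contains the biduality $A\simeq(A^+)^+$.

Positivity will be replaced by a condition on stalks which we call
\kore{admissibility} (Definition \ref{def:admissible}).
It asks that each intermediate bar construction be nilpotent over its
enveloping algebra, up to objects of arbitrarily high filtration.

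\begin{theorem}[Proposition \ref{prop:admissible} and Theorem
  \ref{thm:poincare}]
\label{thm:poincare-intro}
Every admissible algebra satisfies duality.
Positive algebras are admissible.
If the filtration comes from a t-structure, then $A$ is admissible if
and only if its stalks are connective and their augmentation ideals
are nilpotent on $\pi_0$.
\end{theorem}

\begin{theorem}[Theorem \ref{thm:verdier}]
\label{thm:verdier-intro}
The functor $A\mapsto A^!$ is fully faithful on admissible algebras.
For modules over a connective commutative ring spectrum, its image
consists of the coalgebras each of whose stalks $C$ has $n$-connective
augmentation ideal, and has nilpotent augmentation ideal in
$\pi_0\Cobar^nC$.
\end{theorem}

In the last situation, Theorem \ref{thm:matsuoka} covers the
coalgebras with $(n+1)$-connective augmentation ideal.

\begin{remark}
Nilpotence as a condition for convergence goes back to Dwyer's work on
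the Eilenberg--Moore spectral sequence \cite{dwyer}; see also
\cite{dgi,mnn}.
For Artin algebras over a field, linearly dual forms of these theorems
are in \cite{dagx,pkd}.
The connectivity estimates of \cite{pkd} also reach connective
algebras when supports are imposed on every component of the manifold.
Nilpotence is what is needed in the absence of such a condition.
\end{remark}

\subsection{The converse}
Over a field, say that $A$ is of \kore{connective type} if its stalks
are connective with augmentation ideals nilpotent on $\pi_0$.
Say that it is of \kore{coconnective type} if the augmentation ideals
of its stalks have homotopy only in degrees $\le -n$.
Our main result is the following.

\begin{theorem}[Theorem \ref{thm:converse}]
\label{thm:converse-intro}
Let $M$ be connected of dimension $n$, and let $k$ be a field.
Assume that $n\ge 3$, or that $n=2$ and $k$ has characteristic zero.
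An augmented locally constant factorisation algebra on $M$ over $k$
satisfies duality if and only if it is of connective type or of
coconnective type.
\end{theorem}

Thus, for duality with all boundary conditions, the expectation of
Ayala and Francis becomes a theorem once the connected range is
enlarged by nilpotent $\pi_0$.
The algebra may a priori be unbounded in both directions and of
infinite type.

The statement is false for $n=1$ (Example \ref{ex:admissible}).
It would also be false if one asked only for excision of $A^+$, since
the algebra $k\times k$ on $\mathbb{R}^n$ has $A^+=k$.
We have not settled the case of $n=2$ in positive characteristic.
Remark \ref{rem:surfaces} says what we prove there.

The proof rests on the following observation.
Duality for disjoint unions says that certain tensor products of
complete objects are already complete.
This fails as soon as there are long nonzero products in degrees
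tending to $-\infty$ together with classes in the matching positive
degrees.
To find such classes, we split the bar construction into a connective
and a coconnective factor, and show that a nontrivial factor leaves no
long gaps in the degrees.

\subsection{Outline}
\textbf{Section \ref{sec:conventions}} fixes conventions and defines
duality.
\textbf{Section \ref{sec:pronilpotent}} introduces pronilpotent
modules.
In \textbf{Section \ref{sec:admissible}}, we prove the Poincar\'e and
the Verdier theorems.
\textbf{Section \ref{sec:field}} contains results on bar constructions
over a field which do not involve manifolds.
In \textbf{Section \ref{sec:converse}}, we deduce the converse from
them.

\section{Terminology, notations and conventions}
\label{sec:conventions}
\fromzero

\subsection{Filtered categories}
Categories and algebraic structures are meant in the infinity
categorical sense, and gradings are homological.
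Let $\cat{A}$ be a symmetric monoidal stable category with small
colimits and sequential limits, whose tensor product preserves
colimits in each variable.

A \kore{complete filtration} of $\cat{A}$ is a sequence of full
subcategories $\cat{A}_{\ge0}\supset\cat{A}_{\ge1}\supset\cdots$ with
the following properties.
\begin{itemize}
\item Each is closed under colimits and extensions.
\item $\unity\in\cat{A}_{\ge0}$ and
  $\cat{A}_{\ge r}\tensor\cat{A}_{\ge s}\subset\cat{A}_{\ge r+s}$.
\item Every tower $\cdots\to P_2\to P_1$ with $P_r\in\cat{A}_{\ge r}$
  has limit zero.
\end{itemize}
We fix such a filtration and call the objects of $\cat{A}_{\ge0}$
\kore{connective}.

The complete filtered categories with uniformly bounded sequential
limits used in \cite{matsuoka,local} have these properties.
An example is the category $\Mod_R$ of modules over a connective
commutative ring spectrum, with its t-structure.
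Any $\cat{A}$ also has the \kore{trivial} filtration, with
$\cat{A}_{\ge0}=\cat{A}$ and $\cat{A}_{\ge1}=0$.

\subsection{Bar constructions}
We write $\ideal{B}$ for the augmentation ideal of an augmented
algebra or coalgebra $B$.
For an augmented associative algebra $B$, let $I=I_B$ be this ideal as
a bimodule, and let $I^s$ be its $s$-th tensor power over $B$.
A module is \kore{trivial} if it is obtained by restriction along
$B\to\unity$.

The bar construction $\Br B=\unity\tensor_B\unity$ is a symmetric
monoidal functor to augmented coalgebras, and it has a right adjoint
$\Cobar$ \cite[Section 5.2.2]{ha}.
For a right module $K$ and a left module $L$, there is a canonical map
to the cotensor product,
\begin{equation}\label{eq:duality-map}
K\tensor_BL\longrightarrow
(K\tensor_B\unity)\cotensor_{\Br B}(\unity\tensor_BL)
=\Tot\bigl(K\tensor_B\unity^{\tensor_B(\bullet+1)}\tensor_BL\bigr).
\end{equation}
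For $K=L=B$, it is the unit of the adjunction.

The partial totalisation $\Tot_{s-1}$ is the limit of a punctured
$s$-cube, and the full cube comes from the $s$-th tensor power of
$B\to\unity$.
Hence $\Tot_{s-1}$ is the cofibre of
$K\tensor_BI^s\tensor_BL\to K\tensor_BL$; compare
\cite[Section 2]{mnn}.
It follows that
\begin{equation}\label{eq:defect}
\text{the fibre of \eqref{eq:duality-map} is }
\lim_s\,K\tensor_BI^s\tensor_BL.
\end{equation}
For $K=L=B$, the layers of the tower are
\begin{equation}\label{eq:layers}
I^s/I^{s+1}\simeq\bigl(\ideal{\Br B}[-1]\bigr)^{\tensor s}.
\end{equation}
We also use the skeletal filtration of $K\tensor_BL$, whose layers are
$K\tensor\ideal{B}[1]^{\tensor s}\tensor L$.

\subsection{Manifolds and factorisation algebras}
We follow \cite{matsuoka} for factorisation algebras.
From now on, $A$ is an augmented locally constant factorisation
algebra on a smooth manifold $M$ of dimension $n\ge1$.

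A \kore{pair} $(W,S)$ consists of compact submanifolds $W\subset M$
and $S\subset\partial W$, both of codimension zero.
Corners will be introduced and smoothed without comment.
Let $A(W)$ be the value of $A$ on the interior of $W$.
A tubular neighbourhood of the interior of a co-oriented hypersurface
$N$ gives an augmented associative algebra $A(N)$.
Put
\[
A(W,S)=A(W)\tensor_{A(S)}\unity.
\]
The same formula one dimension lower defines an augmented algebra
$A(N,Q)$ for $Q\subset\partial N$.
By definition, $A(W,\partial W)$ is the value of $A^+$ on the interior
of $W$.

A \kore{cut} of $(W,S)$ is a decomposition $W=W'\cup_NW''$ along a
compact hypersurface transverse to $\partial W$ and $\partial S$.
Put
\[
K=A(W',W'\cap S),\qquad B=A(N,N\cap S),\qquad L=A(W'',W''\cap S).
\]
Francis' excision theorem \cite[Section 2.1]{matsuoka} says that
$A(W)=A(W')\tensor_{A(N)}A(W'')$.
Applying it to $W$ and to $S$, and interchanging two realisations,
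gives
\[
A(W,S)=K\tensor_BL.
\]
Similarly, $K\tensor_B\unity$ and $\unity\tensor_BL$ are the
homologies of the two pieces with supports imposed along $N$ as well.

\begin{definition}\label{def:duality}
$A$ \kore{satisfies duality} if \eqref{eq:duality-map} is an
equivalence for every cut of every pair.
\end{definition}

For $S=\partial W$, this is the map which expresses excision for $A^+$
in \cite[Sections 4.1, 4.2]{matsuoka}; that identification does not
use positivity.
For $S=\varnothing$ and $N$ parallel to $\partial W$, it is the map
from $A(W)$ to the compactly supported cohomology of $A^+$.

A chart at $x\in M$ makes the stalk $A_x$ an $E_n$-algebra.
For $0\le j\le n$, the standard handles in the chart give
\begin{align*}
B_j&=A(D^{n-j}\times D^j,\;D^{n-j}\times\partial D^j)=\Br^jA_x,\\
U_j&=A(\partial D^{n-j}\times D^j,\;\partial D^{n-j}\times\partial D^j)
=\textstyle\int_{S^{n-j-1}}B_j.
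\end{align*}
Here $B_j$ is an $E_j$-coalgebra in $E_{n-j}$-algebras, and it is a
module over its enveloping algebra $U_j$.
We have $U_n=\unity$.
For $j<n$, the inclusion of a disk in $S^{n-j-1}$ gives an algebra map
$B_j\to U_j$, along which the action restricts to multiplication.

\section{Pronilpotent modules}
\label{sec:pronilpotent}
\fromzero

In this section, all algebras are augmented, and all algebras and
modules are connective.
We abbreviate $I^s\tensor_BL$ to $I^sL$.

\begin{definition}
A map of modules is \kore{$r$-small} if it factors through a module
lying in $\cat{A}_{\ge r}$.
A left $B$-module $L$ is \kore{pronilpotent} if, for every $r$, the
map $I^sL\to L$ is $r$-small for some $s$.
\end{definition}

Relative tensor product with a connective bimodule preserves $r$-small
maps.

\begin{lemma}\label{lem:small}
Let $L'\to L\to L''$ be a cofibre sequence, and let
$f\colon L_0\to L$ and $g\colon L\to L_1$ be maps.
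If the composites $L_0\to L''$ and $L'\to L_1$ are $r$-small, then so
is $gf$.
\end{lemma}
\begin{proof}
Let the composites factor through $P''$ and $P'$ in $\cat{A}_{\ge r}$.
Then $f$ factors through $P=L\times_{L''}P''$, an extension of $P''$
by $L'$.
The map $P\to L_1$ factors through the pushout of $P$ along
$L'\to P'$.
This pushout is an extension of $P''$ by $P'$.
\end{proof}

\begin{lemma}\label{lem:pronilpotent}
\leavevmode
\begin{enumerate}
\setcounter{enumi}{-1}
\item\label{item:closure}
  Trivial modules are pronilpotent.
  Pronilpotence is preserved by extensions, by tensoring with
  connective objects, and by restriction along maps of augmented
  algebras.
\item\label{item:bimodule}
  Let $X$ be a $B$--$U$-bimodule.
  If $X\tensor_U\unity$ is pronilpotent over $B$ and $L$ is
  pronilpotent over $U$, then $X\tensor_UL$ is pronilpotent over $B$.
\item\label{item:limit}
  If $L$ is pronilpotent, then \eqref{eq:duality-map} is an
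  equivalence for every connective $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{item:closure}
For trivial $L$, the map $L\to\unity\tensor_BL$ has a retraction, so
$IL\to L$ is null.
For an extension $L'\to L\to L''$, choose $s$ which works for both
$L'$ and $L''$.
Apply Lemma \ref{lem:small} to the sequence $I^sL'\to I^sL\to I^sL''$
and the maps $I^{2s}L\to I^sL\to L$.
The claim on tensor products is clear.
For restriction along $B'\to B$, note that $I_{B'}^sL\to L$ factors
through $I_B^sL$.

\eqref{item:bimodule}
Given $r$, choose $s$ such that $I_U^sL\to L$ is $r$-small.
Its cofibre $L''$ is a finite extension of the trivial modules
$V_t=\unity\tensor_UI_U^tL$, $t<s$.
So $X\tensor_UL''$ is a finite extension of the modules
$(X\tensor_U\unity)\tensor V_t$, and is pronilpotent.
Apply Lemma \ref{lem:small} to
\[
X\tensor_UI_U^sL\longrightarrow X\tensor_UL\longrightarrow X\tensor_UL'',
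\]
with $f$ the map from $I_B^t(X\tensor_UL)$ for large $t$, and with $g$
the identity.

\eqref{item:limit}
For every $t$ and $r$, the map $K\tensor_BI^{t+s}L\to K\tensor_BI^tL$
factors through $\cat{A}_{\ge r}$ for some $s$.
The tower in \eqref{eq:defect} is therefore interleaved with a tower
of objects $P_r\in\cat{A}_{\ge r}$, and its limit is zero.
\end{proof}

\begin{lemma}\label{lem:examples}
Every connective $B$-module is pronilpotent if
$\ideal{B}\in\cat{A}_{\ge1}$.
The same holds if the filtration comes from a t-structure and the
ideal $J=\pi_0\ideal{B}$ is nilpotent.
\end{lemma}
\begin{proof}
In the first case, $I^sL\in\cat{A}_{\ge s}$.
In the second, $\tau_{<r}L$ is a finite extension of the trivial
modules $(J^i\pi_qL/J^{i+1}\pi_qL)[q]$, so it is pronilpotent.
Apply Lemma \ref{lem:small} to $\tau_{\ge r}L\to L\to\tau_{<r}L$.
\end{proof}

\section{Koszul duality for admissible algebras}
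\label{sec:admissible}
\fromzero

\subsection{Admissible algebras}

\begin{definition}\label{def:admissible}
$A$ is \kore{admissible} if, at every point of $M$, the stalk is
connective and $B_j$ is a pronilpotent $U_j$-module for $0\le j<n$.
\end{definition}

If the stalks are connective, then so are all $A(W,S)$ and $A(N,Q)$,
being built from stalks by tensor products and sifted colimits.

\begin{proposition}\label{prop:admissible}
Positive algebras are admissible.
If the filtration comes from a t-structure, then $A$ is admissible if
and only if every $A_x$ is connective and $\pi_0\ideal{A_x}$ is
nilpotent.
\end{proposition}
\begin{proof}
The condition that the augmentation ideal lie in $\cat{A}_{\ge1}$ is
preserved by tensor products and sifted colimits.
So it holds for all $U_j$ if $A$ is positive, and Lemma
\ref{lem:examples} applies.

Now take a t-structure, and let $A_x$ be connective.
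For $j\ge1$, we have $\ideal{B_j}\in\cat{A}_{\ge1}$, and hence
$\ideal{U_j}\in\cat{A}_{\ge1}$.
For $j=0$, the two hemispheres of $S^{n-1}$ give an algebra map to
$U_0$ from a tensor product of two copies of $A_x$ (one of them
opposite if $n=1$).
By excision, it is surjective on $\pi_0$.
Thus $\pi_0\ideal{U_0}$ is nilpotent if $\pi_0\ideal{A_x}$ is, and
Lemma \ref{lem:examples} again applies.

Conversely, if $A_x$ is pronilpotent over $U_0$, then it is so over
itself.
Some map $I^s\to A_x$ is then zero on $\pi_0$, and its image contains
$(\pi_0\ideal{A_x})^s$.
\end{proof}

\begin{example}\label{ex:admissible}
Let a prime $p$ be nilpotent in $\pi_0R$.
Let $E$ be a locally constant sheaf of based $(n-1)$-connected spaces
whose stalks have a finite $p$-group as $\pi_n$.
The factorisation algebra $U\mapsto R[\Gamma_c(U,E)]$ given by
nonabelian Poincar\'e duality is admissible in $\Mod_R$.
For $R\ne0$, it is positive only if these groups vanish.

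For $n=1$, the trivial square-zero extension $\unity\oplus V$ is an
extension of trivial bimodules.
It is therefore admissible for the trivial filtration, for any object
$V$ of any $\cat{A}$.
\end{example}

\subsection{The Poincar\'e theorem}

\begin{theorem}\label{thm:poincare}
Let $A$ be admissible.
For a pair $(W,S)$, let $T$ be the closure of $\partial W-S$.
Then $A(W,S)$ is a pronilpotent module over $A(T,\partial T)$.
In particular, $A$ satisfies duality.
\end{theorem}
\begin{proof}
Choose a handle decomposition
$T\times[0,1]=W_0\subset\cdots\subset W_m=W$ of $W$ relative to $T$.
Let $S_l$ be the closure of $\partial W_l-T$.
We show by induction that $A(W_l,S_l)$ is pronilpotent over
$B=A(T,\partial T)$.
For $l=0$, this module is $B\tensor_B\unity=\unity$.

Suppose that $W_l$ is obtained by attaching $D^{n-j}\times D^j$ along
$\partial D^{n-j}\times D^j$.
The handle lies in a chart, so cutting along the attaching region
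gives
\[
A(W_l,S_l)=X\tensor_{U_j}B_j.
\]
Here $X$ is the homology of $W_{l-1}$ with supports along
$W_{l-1}\cap S_l$.
It is a $B$--$U_j$-bimodule, since $T$ is disjoint from the attaching
region.
Imposing supports along that region as well gives
$X\tensor_{U_j}\unity=A(W_{l-1},S_{l-1})$, which is pronilpotent by
induction.
The module $B_j$ is pronilpotent by hypothesis if $j<n$, and is
trivial if $j=n$.
Lemma \ref{lem:pronilpotent} \eqref{item:bimodule} completes the step.

Given a cut, apply this to the pair $(W'',W''\cap S)$.
Its part $T$ contains $N$, so by restriction $L$ is pronilpotent over
$A(N,N\cap S)$.
Conclude by Lemma \ref{lem:pronilpotent} \eqref{item:limit}.
\end{proof}

We also record the coconnective case, due in another formulation to
Ayala and Francis \cite{pkd}.

\begin{proposition}\label{prop:coconnective}
Over a field, an algebra of coconnective type satisfies duality.
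\end{proposition}
\begin{proof}
Let $e\ge0$.
If $\ideal{K}$ and $\ideal{L}$ lie in degrees $\le-e$, and $\ideal{B}$
in degrees $\le-e-1$, then the skeletal filtration shows that
$\ideal{K\tensor_BL}$ lies in degrees $\le-e$.
A compact $m$-manifold is glued from disks along compact
$(m-1)$-manifolds.
By induction on $m$, the value of $A$ on a thickening in $M$ of such a
manifold has augmentation ideal in degrees $\le m-n$.
The same estimate then holds with supports imposed.

So for any cut, $K$ and $L$ lie in degrees $\le0$, and $\ideal{B}$ in
degrees $\le-1$.
Then $K\tensor_BI^s\tensor_BL$ lies in degrees $\le-s$, and the limit
\eqref{eq:defect} vanishes.
\end{proof}

\subsection{The Verdier theorem}
The Koszul dual $A^!$ is an augmented locally constant coalgebra on
the disks of $M$ \cite[Section 4.0]{matsuoka}.

\begin{theorem}\label{thm:verdier}
The functor $A\mapsto A^!$ is fully faithful on admissible algebras.
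If $\cat{A}=\Mod_R$ for a connective $R$, then its image consists of
the coalgebras such that, for each stalk $C$, the ideal $\ideal{C}$ is
$n$-connective and $\pi_0\ideal{\Cobar^nC}$ is nilpotent.
\end{theorem}

The description of the image depends on the following.

\begin{lemma}\label{lem:counit}
Let $C$ be an augmented associative coalgebra in $\Mod_R$ with
$\ideal{C}$ $1$-connective.
Then $B=\Cobar C$ is connective.
If $J=\pi_0\ideal{B}$ is nilpotent, then the counit $\Br B\to C$ is an
equivalence.
\end{lemma}
\begin{proof}
For a left comodule $P$, put $\Gamma P=\unity\cotensor_CP$.
The functor $\Gamma$ is right adjoint to the formation of trivial
comodules.
The algebra $B=\Gamma\unity$ acts on $\Gamma P$, and the action on
$\Gamma(C\tensor V)=V$ is trivial.
There is an evaluation map
$\epsilon\colon\unity\tensor_B\Gamma P\to P$, which for $P=C$ is the
counit.

Let $P$ be connective.
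Then $\Gamma P$ is the limit of a tower with connective layers
$\ideal{C}[-1]^{\tensor s}\tensor P$.
Hence it is connective, and $\Gamma P\to P$ is surjective on $\pi_0$.
Define connective comodules by $P_0=P$ and
\[
P_{i+1}=\mathrm{Fibre}\,[\,P_i\longrightarrow C\tensor\pi_0P_i\,].
\]
The groups $L_i=\pi_0\Gamma P_i$ form a decreasing filtration of
$L_0$, with $L_i/L_{i+1}=\pi_0P_i$ and $JL_i\subset L_{i+1}$.

We claim that $L_{i+1}=JL_i+L_{i+2}$.
Regard $V=\Gamma P_i$ as a trivial comodule.
The map $V\to P_i$ induces a map from the fibre
$\ideal{C}[-1]\tensor V$ of $V\to C\tensor V$ to $P_{i+1}$.
It is surjective on $\pi_0$, because $\pi_0P_{i+1}$ is a quotient of
$\pi_1\ideal{C}\tensor\pi_0P_i$.
The functor $\Gamma$ takes the fibre of $\unity\to C$ to $\ideal{B}$,
so $\ideal{B}\to\ideal{C}[-1]$ is surjective on $\pi_0$.
Finally, the composite
\[
\ideal{B}\tensor V\longrightarrow\Gamma(\ideal{C}[-1]\tensor V)
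\longrightarrow\Gamma P_{i+1}\longrightarrow\Gamma P_i
\]
is the action.
This proves the claim.
By induction, $L_i=J^iL_0+L_{i+1}$.
So if $J^\nu=0$, then $P_\nu$ is $1$-connective.

Start from $P=\unity$, and repeat the construction with $P_\nu[-1]$,
and so on.
For every $r$, we obtain a map with $r$-connective fibre from $\unity$
to a finite extension of cofree comodules.
As $\Gamma$ preserves connectivity, it follows that
$B\tensor V\to\Gamma V$ is an equivalence for every connective trivial
comodule $V$.
Hence $\epsilon$ is an equivalence for such comodules.

For any connective $P$, the map from the trivial comodule $\Gamma P$
to $P$ has $1$-connective cofibre.
By iteration, $P$ is approximated to any connectivity by finite
extensions of trivial comodules.
Both sides of $\epsilon$ preserve connectivity, so $\epsilon$ is an
equivalence for $P$.
Take $P=C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:verdier}]
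Locally constant algebras on the disks of $M$, in any symmetric
monoidal category, form the limit of the corresponding categories for
the individual disks \cite[Section 5.4.5]{ha}.
This applies to $\cat{A}$ and to $\cat{A}^\op$, and $A\mapsto A^!$
commutes with restriction.
We may therefore assume $M=\mathbb{R}^n$, where the functor is the
iterated bar construction \cite[Section 4.0]{matsuoka}.
We treat one bar construction at a time, as in \cite{local}.

Let $\cat{P}$ be the category of connective augmented associative
algebras which are pronilpotent as left modules over themselves.
It is closed under tensor products: apply Lemma
\ref{lem:pronilpotent} \eqref{item:bimodule} with $X=B\tensor B'$ and
$U=L=B'$.
By Lemma \ref{lem:pronilpotent} \eqref{item:limit}, the unit
$B\to\Cobar\Br B$ is an equivalence on $\cat{P}$.
So $\Br$ is a fully faithful symmetric monoidal functor on $\cat{P}$.

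Let $\cat{D}_j$ be the category of augmented $E_j$-coalgebras in
$E_{n-j}$-algebras.
Use Dunn additivity, and identify algebras in coalgebras with
coalgebras in algebras.
Then $\Br\colon\cat{D}_j\to\cat{D}_{j+1}$ is obtained from the
associative bar construction by passing to $E_j$-coalgebras in
$E_{n-j-1}$-algebras.
It is thus fully faithful on the objects whose underlying associative
algebra is in $\cat{P}$.
Their image consists of the objects whose underlying associative
coalgebra is in $\Br\cat{P}$.
For an admissible algebra, $B_j\in\cat{P}$ for all $j<n$, by
restriction along $B_j\to U_j$.
This proves the first assertion.

In $\Mod_R$, the category $\cat{P}$ consists of the connective
algebras with $\pi_0\ideal{B}$ nilpotent, and Lemma \ref{lem:counit}
describes $\Br\cat{P}$.
The cobar construction lowers the connectivity of the augmentation
ideal by at most one, so the nilpotence condition of that lemma is
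automatic when $\ideal{C}$ is $2$-connective.
If $\ideal{C}$ is $n$-connective, we can therefore undo $n-1$ of the
bar constructions.
The remaining one can be undone within $\cat{P}$ exactly when
$\pi_0\ideal{\Cobar^nC}$ is nilpotent.
Conversely, $\Br^n$ of a connective algebra has $n$-connective
augmentation ideal.
Proposition \ref{prop:admissible} finishes the proof.
\end{proof}

\section{Bar constructions over a field}
\label{sec:field}
\fromzero

Let $k$ be a field.
The \kore{support} of a complex is the set of degrees in which it has
nonzero homotopy.
A complex or graded vector space is \kore{positively syndetic} if, for
some $c$, its support meets $[t,t+c]$ for every $t\ge0$.
\kore{Negatively syndetic} is defined by reversing signs.

\subsection{Degrees in a conilpotent bialgebra}
If $B$ is an augmented $E_2$-algebra over $k$, then $\pi_*\Br B$ is a
graded bialgebra.
It is conilpotent because of the skeletal filtration.
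The next lemma is a standard form of the theorem of Hopf and Borel.

\begin{lemma}\label{lem:basis}
Let $H$ be a conilpotent graded bialgebra.
There are an ordered family of homogeneous \kore{generators}
$x_\alpha\in\ideal{H}$ and \kore{heights} $2\le h_\alpha\le\infty$
such that the ordered monomials $\prod x_\alpha^{a_\alpha}$, with
$a_\alpha<h_\alpha$, form a basis of $H$.
They also give a basis of the associated graded algebra $\gr H$ for
the coradical filtration, and $\gr H$ is graded commutative.
In characteristic zero, $h_\alpha=\infty$ in even degrees and
$h_\alpha=2$ in odd degrees.
\end{lemma}
\begin{proof}
The Hopf algebra $G=\gr H$ is connected for its grading by weight, and
its primitives have weight one.
By induction on weight, a graded commutator of elements of positive
weight is primitive, and hence zero.

Given a proper Hopf subalgebra $G'$, choose a homogeneous $x\notin G'$
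of least weight.
Then $G''=G'[x]$ is a Hopf subalgebra.
The quotient $k\tensor_{G'}G''$ is generated by the primitive element
$x$, so has a basis $\{x^a\}_{a<h}$, with $h$ as stated.
A connected graded Hopf algebra is free over any Hopf subalgebra
\cite[Theorem 4.4]{mm}, so these powers form a basis of $G''$ over
$G'$.
Continue transfinitely, and lift the generators to $H$.
\end{proof}

\begin{lemma}\label{lem:syndetic}
Let $H$ be a conilpotent bialgebra in degrees $\ge0$.
\begin{enumerate}
\setcounter{enumi}{-1}
\item\label{item:easy}
  If a generator of positive degree has infinite height, or infinitely
  many generators lie in a bounded range of positive degrees, then $H$
  is positively syndetic.
\item\label{item:dense}
  Suppose that the support has a least positive element $t_0$ and
  meets $(t,2t+1]$ for every $t\ge t_0$.
  Then $H^{\tensor3}$ is positively syndetic.
\end{enumerate}
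The same holds with the signs of all degrees reversed.
\end{lemma}
\begin{proof}
For \eqref{item:easy}, take powers of the generator, or products of
distinct generators.

For \eqref{item:dense}, we may thus assume that the generators of
positive degree have finite heights $h_i$ and degrees
$t_0=d_1\le d_2\le\cdots$ tending to infinity.
Put $m_i=\sum_{l\le i}(h_l-1)d_l$.
The support misses $(m_i,d_{i+1})$, so $d_{i+1}\le2m_i+1\le3m_i$.
Let $\Sigma_i$ be the set of sums $\sum_{l\le i}a_ld_l$ with
$0\le a_l\le3(h_l-1)$.
It lies in the support of $H^{\tensor3}$, and its extreme points are
$0$ and $3m_i$.
The set $\Sigma_{i+1}$ is a union of translates of $\Sigma_i$ by
successive multiples of $d_{i+1}\le3m_i$.
By induction, consecutive elements of $\Sigma_i$ differ by at most
$d_1$.
\end{proof}

\subsection{Two corner lemmas}
The following are versions of the corner argument in the Serre spectral
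sequence, or of the amplitude inequalities of \cite{jorgensen,schmidt}.
We need them for a long gap in the support as well as for bounded
support.

\begin{lemma}\label{lem:corner-connective}
Let $Z$ be a connective augmented algebra over $k$ with
$\pi_0\ideal{Z}$ nilpotent.
Let $b$ and $f$ lie in the supports of $Z$ and $\Br Z$ respectively.
If these supports miss $(b,b+f+1]$ and $(f,b+f+1]$ respectively, then
$b=f=0$.
\end{lemma}
\begin{proof}
Refine the Postnikov filtration of the right module $\tau_{\le b}Z$ by
the powers of $\pi_0\ideal{Z}$.
We get a finite filtration with trivial layers $V[q]$, $0\le q\le b$,
which begins with a nonzero submodule $V_0[b]$.
After tensoring over $Z$ with $k$, the layers become
$V[q]\tensor\Br Z$.
None of these has homotopy in degree $b+f+1$.
So $V_0\tensor\pi_f\Br Z$ injects into
$\pi_{b+f}(\tau_{\le b}Z\tensor_Zk)$.
This group equals $\pi_{b+f}(k)$, since $\tau_{>b}Z$ is
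$(b+f+2)$-connective.
\end{proof}

The second lemma will also be applied to coalgebras, so we state it in
a category $\cat{E}$ which is one of the following two.
The first is $\Mod_k$.
The second is $\Ind(\cat{C}^\op)$, where $\cat{C}\subset\Mod_k$
consists of the bounded above complexes whose homotopy has dimension
at most a fixed infinite cardinal.
An object of the second category is a pro-complex.
Its $q$-th homotopy object is the pro-vector space given by
$\pi_{-q}$, regarded as an object of the opposite category.

Both categories are presentably symmetric monoidal and stable, with a
t-structure whose homotopy objects commute with filtered colimits.
The K\"unneth formula holds in both.
In the second, it holds on $\cat{C}^\op$, where its sums are finite,
and extends by filtered colimits.
A tensor product of nonzero objects of the heart is nonzero, because a
tensor product of nonzero linear maps is nonzero.
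Finite dimensional vector spaces have finite length in both hearts.
All statements about degrees in $\cat{E}$ refer to homotopy objects.

\begin{lemma}\label{lem:corner-coconnective}
Let $X$ be an augmented algebra in $\cat{E}$ with $\ideal{X}$ in
degrees $\le-1$.
Let $-a$ and $-f$ lie in the supports of $X$ and $\Br X$ respectively,
and let $\pi_{-f}\Br X$ have finite length.
If these supports miss $[-a-f-1,-a)$ and $[-a-f-1,-f)$ respectively,
then $a=f=0$.
\end{lemma}
\begin{proof}
We build a resolution of the $X$-module $\unity$, starting from
$0\to\unity$.
Suppose that the cofibre $Q$ of the map $F\to\unity$ constructed so
far lies in degrees $\le t$.
Put $V=\tau_{\ge t}Q$, and replace $Q$ by the cofibre $Q'$ of
$X\tensor V\to Q$.
This extends $F$ by the \emph{cell} $X\tensor V$, of degree $t$.
The module $Q'$ lies in degrees $\le t$, and $\pi_tQ\to\pi_tQ'$ is
zero.
After countably many steps the cofibre lies in degrees $\le t-1$, and
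we go on to the next degree.
In the colimit, $F\to\unity$ is an isomorphism on homotopy.

Apply $\unity\tensor_X-$ to this filtration.
The cells are attached in non-increasing order of degree, so all
connecting maps on homotopy vanish.
Thus $\pi_t\Br X$ is filtered by the objects $\pi_tV$, for the cells
of degree $t$.
We ignore cells with $\pi_tV=0$.

Let $F$ now be the part built from cells of degree $\ge-f$.
All later cells have degree $\le-a-f-2$, so
$\pi_{-a-f}F=\pi_{-a-f}\unity$.
By finite length, there is a last cell $X\tensor V$ of degree $-f$.
Let $F'$ be the part built before it.
The gap in the support of $X$ shows that no cell of $F'$ has homotopy
in degree $-a-f-1$.
Hence $\pi_{-a-f}F$ surjects onto $\pi_{-a}X\tensor\pi_{-f}V\ne0$, and
$a+f=0$.
\end{proof}

\subsection{Splitting the bar construction}
If $A$ is an $E_{m+1}$-algebra, then its left modules form an
$E_m$-monoidal category, and base change is $E_m$-monoidal
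\cite[Section 5.1.4]{ha}.
In this subsection, $A$ denotes such an algebra.

\begin{lemma}\label{lem:cells}
Let $m\in\{1,2\}$, and let $A$ be an augmented $E_{m+1}$-algebra in
$\cat{E}$.
There is an augmented $E_m$-algebra $X$ in $A$-modules with the
following properties, where $Z=\unity\tensor_AX$.
\begin{enumerate}
\setcounter{enumi}{-1}
\item $\ideal{X}$ lies in degrees $\le-m$, and $\ideal{Z}$ lies in
  degrees $\ge2-m$.
\item If $A$ is bounded below, then so is $X$.
\item $\Br A\simeq Z\tensor_X\unity$ as augmented $E_{m-1}$-algebras.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $X_0=A$.
Given $X_l$, let $V=\tau_{>-m}\ideal{X_l}$.
In augmented $E_m$-algebras in $A$-modules, let $X_{l+1}$ be the
pushout of $X_l$ along the map from the free algebra on $A\tensor V$
to $A$ which is zero on $V$.
Let $X$ be the colimit.
Each transition map is zero on $\pi_{>-m}$ of the augmentation ideals,
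so $\ideal{X}$ lies in degrees $\le-m$.

Let $\cat{M}_r$ be the class of modules generated under colimits and
extensions by the $A\tensor V'$ with $V'$ in degrees $\ge r$.
Then $\cat{M}_r\tensor_A\cat{M}_s\subset\cat{M}_{r+s}$.
Give the new cell weight one.
This filters $X_{l+1}$, with associated graded the coproduct of $X_l$
and the free algebra on $A\tensor V[1]$; see \cite[Section 6]{gkrw}.
Resolve $X_l$ by free algebras.
Each part of positive weight is then a colimit of tensor products over
$A$ of copies of $X_l$ and at least one copy of $A\tensor V[1]$.
Now $V[1]$ lies in degrees $\ge2-m\ge0$.
By induction, $X_l\in\cat{M}_0$ and the cofibre of $A\to X_l$ lies in
$\cat{M}_{2-m}$.
This gives the assertions on $\ideal{Z}$ and on boundedness.

Finally, work in the symmetric monoidal category of augmented
$E_{m-1}$-algebras.
There $X$ is an $A$--$X$-bimodule, and
$(\unity\tensor_AX)\tensor_X\unity\simeq\unity\tensor_A\unity$.
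\end{proof}

\begin{proposition}\label{prop:amplitude}
Let $A$ be an augmented $E_2$-algebra in $\cat{E}$.
Assume that $A$ and $\Br A$ are bounded below, and that the lowest
nonzero homotopy object of $\Br A$ has finite length.
Then $\ideal{\Br A}$ lies in degrees $\ge1$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:cells} with $m=1$.
We have
\[
\Br X\simeq\unity\tensor_Z(Z\tensor_X\unity)\simeq\unity\tensor_Z\Br A.
\]
Since $\ideal{Z}$ lies in degrees $\ge1$, this is bounded below, with
the same lowest homotopy object as $\Br A$.
Also $X$ is bounded below.
Lemma \ref{lem:corner-coconnective}, applied to the lowest degrees,
shows that $\ideal{X}$ has no homotopy.
So $Z\to Z\tensor_X\unity\simeq\Br A$ is an isomorphism on homotopy.
\end{proof}

\begin{proposition}\label{prop:splitting}
Let $A$ be an augmented $E_3$-algebra over $k$.
There is a connective augmented $E_2$-algebra $Z$ with the following
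properties.
\begin{enumerate}
\setcounter{enumi}{-1}
\item As complexes, $\Br A\simeq Z\tensor Y$, where $Y$ is augmented
  and $\ideal{Y}$ lies in degrees $\le-1$.
\item The complex $\Br Z$ is a retract of $\Br^2A$.
\item The algebra $\pi_*Z$ is isomorphic to a quotient bialgebra of
  $\pi_*\Br A$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first make an observation on a map $X'\to Z'$ of augmented
associative algebras, where $\ideal{X'}$ lies in degrees $\le-1$ and
$Z'$ is connective.
Represent it by an $A_\infty$-morphism between minimal models of the
augmentation ideals.
The $s$-th component has degree $s-1$, and its source lies in degrees
$\le-s$, so it vanishes.
The map is thus homotopic to the one which factors through $k$.
Hence
\[
Z'\tensor_{X'}k\simeq Z'\tensor\Br X'
\]
as left $Z'$-modules under $Z'$.

Apply Lemma \ref{lem:cells} with $m=2$.
The observation, for $X\to Z$, gives the first assertion with
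$Y=\Br X$.
The equivalence $\Br A\simeq Z\tensor_Xk$ is one of associative
algebras.
Take the bar construction for this remaining multiplication.
It is symmetric monoidal and preserves realisations, so
\[
\Br^2A\simeq\Br Z\tensor_{\Br X}k.
\]
Here $\ideal{\Br X}$ lies in degrees $\le-1$ and $\Br Z$ is
connective.
The observation now gives the second assertion.

The bialgebra $H=\pi_*\Br A$ is graded commutative, since $\Br A$ is
an $E_2$-algebra.
By the Eckmann--Hilton argument, $\pi_*Z$ acts on it through the
algebra map $\pi_*Z\to H$.
We have seen that $H$ is free over $\pi_*Z$, on $1$ and elements of
negative degree.
The submodule spanned by the latter contains $H_{<0}$.
It is therefore exactly the ideal generated by $H_{<0}$, and
$\pi_*Z\cong H/(H_{<0})$.
This ideal is also a coideal, because the coproduct takes $H_{<0}$
into $H_{<0}\tensor H+H\tensor H_{<0}$.
\end{proof}

\section{The converse to the Poincar\'e theorem}
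\label{sec:converse}
\fromzero

\begin{theorem}\label{thm:converse}
Let $M$ be connected, and let $A$ take values in $\Mod_k$ for a field
$k$.
Assume that $n\ge3$, or that $n=2$ and $k$ has characteristic zero.
Then $A$ satisfies duality if and only if it is of connective type or
of coconnective type.
\end{theorem}

Sufficiency follows from Proposition \ref{prop:admissible}, Theorem
\ref{thm:poincare} and Proposition \ref{prop:coconnective}.
For the rest of the section, assume that $A$ satisfies duality and
that $n\ge2$.
The field is arbitrary until further notice.
All stalks are equivalent, so we fix one.
Let $\cat{V}$ be the class of finite tensor products of
$B_0,\ldots,B_n$.
For $1\le j<n$, the graded algebra $H_j=\pi_*B_j$ is a conilpotent
bialgebra.

\subsection{Consequences of duality}
A tower of vector spaces is \kore{pro-zero} if each term receives the
zero map from some later term.
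The following argument is related to Emmanouil's criterion for the
Mittag-Leffler condition \cite{emmanouil}.

\begin{lemma}\label{lem:towers}
Let $B=B_j$ with $j<n$, and let $I=I_B$.
\begin{enumerate}
\setcounter{enumi}{-1}
\item\label{item:degreewise}
  For every $d$, the tower $\pi_dI^s$ is pro-zero.
\item\label{item:uniform}
  If $\cat{V}$ contains a positively syndetic complex, then the tower
  $\bigoplus_{d\le0}\pi_dI^s$ is pro-zero.
  If it contains a negatively syndetic one, then
  $\bigoplus_{d\ge0}\pi_dI^s$ is pro-zero.
\end{enumerate}
\end{lemma}
\begin{proof}
Cut the handle which defines $B_j$ along $D^{n-j-1}\times D^j$.
For this cut, $K=L=B$.
Add disjoint uncut handles in the same chart.
Duality and \eqref{eq:defect} give
\begin{equation}\label{eq:vanishing}
\lim_s\,V\tensor I^s=0\qquad\text{for every }V\in\cat{V},
\end{equation}
including the empty product $V=k$.

Next, cut two disjoint copies of the handle.
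The cosimplicial object in \eqref{eq:duality-map} is then a levelwise
tensor square, and its totalisation is $\lim_s(B/I^s)^{\tensor2}$.
By duality, this limit is $B\tensor B$.
The fibre of $B\tensor B\to(B/I^s)^{\tensor2}$ is the pushout of
$I^s\tensor B\leftarrow I^s\tensor I^s\to B\tensor I^s$.
Together with \eqref{eq:vanishing}, this gives
$\lim_sI^s\tensor I^s=0$.

By the Milnor sequence, $\lim$ and $\lim^1$ vanish on the homotopy
groups of all these towers.
Fix $s_0$, put $E_d=\pi_dI^{s_0}$, and let $F_d^s\subset E_d$ be the
image of $\pi_dI^s$.

\eqref{item:degreewise}
The tower $F_d^s\tensor F_d^s$ is a quotient of a summand of
$\pi_{2d}(I^s\tensor I^s)$, so its $\lim^1$ vanishes.
In other words, the map
\[
E_d\tensor E_d\longrightarrow
\lim_s\,(E_d\tensor E_d)/(F_d^s\tensor F_d^s)
\]
is surjective.
Suppose that the $F_d^s$ do not stabilise.
Choose $s_1<s_2<\cdots$ and $x_i\in F_d^{s_i}-F_d^{s_{i+1}}$.
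The series $\sum x_i\tensor x_i$ is then represented by a tensor
$z\in E_d\tensor E_d$.
The image of $z$ in $(E_d/F_d^{s_{m+1}})^{\tensor2}$ is
$\sum_{i\le m}x_i\tensor x_i$, which has rank $m$.
This is impossible for large $m$, since $z$ has finite rank.
So the tower $\pi_dI^s$ satisfies the Mittag-Leffler condition.
As its limit is zero, it is pro-zero.

\eqref{item:uniform}
Let $V\in\cat{V}$ be positively syndetic, and suppose that the
assertion fails at $s_0$.
By \eqref{item:degreewise}, there are nonzero $x_i\in F_{d_i}^{s_i}$
with $s_i\to\infty$ and with distinct $d_i\to-\infty$.
Choose nonzero homogeneous $v_i\in\pi_*V$ such that $|v_i|+d_i$ is
bounded.
After passing to a subsequence, this sum is constant.
By \eqref{eq:vanishing}, the series $\sum v_i\tensor x_i$ is
represented, as above, by an element of $\pi_*(V\tensor I^{s_0})$.
Since $F_{d_i}^s=0$ for large $s$, the component of this element in
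$\pi_*V\tensor E_{d_i}$ is $v_i\tensor x_i$.
It thus has infinitely many nonzero components, a contradiction.
The other case is symmetric.
\end{proof}

A product of $s$ elements of $\pi_*\ideal{B}$ lies in the image of
$\pi_*I^s$.
Moreover, by \eqref{item:degreewise}, each $\pi_dB$ injects into
$\pi_d(B/I^s)$ for large $s$.
In view of \eqref{eq:layers}, we obtain the following.

\begin{lemma}\label{lem:descend}
Let $j<n$.
Then $\pi_0\ideal{B_j}$ is nilpotent.
If $\ideal{B_{j+1}}$ lies in degrees $\ge1$, then $B_j$ is connective.
If $\ideal{B_{j+1}}$ lies in degrees $\le-e$, where $e\ge0$, then
$\ideal{B_j}$ lies in degrees $\le-e-1$.
If $B_{j+1}\simeq k$, then $B_j\simeq k$.\qed
\end{lemma}

\begin{proposition}\label{prop:one-sided}
If $\cat{V}$ contains a positively syndetic complex, then $A$ is of
connective type.
If $\cat{V}$ contains a negatively syndetic complex, then $A$ is of
coconnective type.
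\end{proposition}
\begin{proof}
Consider the positive case.
By Lemma \ref{lem:towers} \eqref{item:uniform}, all sufficiently long
products of elements of degree $\le0$ in $\ideal{H_1}$ vanish.
So $H_1$ has only finitely many generators of degree $\le0$, all of
finite height.
Hence $B_1$ is bounded below, and its lowest homotopy group is finite
dimensional.

By the same lemma, $\pi_{\le0}B_0$ injects into $\pi_*(B_0/I^s)$ for
some $s$.
The latter is bounded below by \eqref{eq:layers}, and so $B_0$ is
bounded below.
Proposition \ref{prop:amplitude} shows that $\ideal{B_1}$ lies in
degrees $\ge1$.
By Lemma \ref{lem:descend}, $A$ is of connective type.

Now let $V\in\cat{V}$ be negatively syndetic.
If some $B_j$ were unbounded above, then $B_j\tensor V$ would be
positively syndetic.
By the first case, every member of $\cat{V}$ would be connective,
which $V$ is not.
So all of $B_0,\ldots,B_n$ are bounded above.
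As before, $H_{n-1}$ has finitely many generators of degree $\ge0$,
all of finite height.
The highest homotopy group of $B=B_{n-1}$ is therefore finite
dimensional.

The coalgebra $B_n=\Br B$ is an augmented $E_2$-coalgebra.
Regard it as an augmented $E_2$-algebra in
$\cat{E}=\Ind(\cat{C}^\op)$, for a large enough cardinal.
There it is bounded below.
Its bar construction in $\cat{E}$ is the colimit of its skeleta, which
are the partial totalisations of the cobar construction.
So this bar construction is the pro-complex $\{B/I^s\}_s$.
By Lemma \ref{lem:towers} \eqref{item:degreewise}, its $q$-th homotopy
object is the constant pro-vector space $\pi_{-q}B$.

The hypotheses of Proposition \ref{prop:amplitude} thus hold in
$\cat{E}$.
We conclude that $\ideal{B_{n-1}}$ lies in degrees $\le-1$.
By Lemma \ref{lem:descend}, $\ideal{B_0}$ lies in degrees $\le-n$.
\end{proof}

\subsection{Proof of the converse}

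\begin{proof}[Proof of Theorem \ref{thm:converse}]
If $B_1\simeq k$, then $B_0\simeq k$ and there is nothing to prove.
Assume otherwise.
By Proposition \ref{prop:one-sided}, it suffices to find a member of
$\cat{V}$ which is syndetic in one of the two directions.

\medskip

Let first $n\ge3$.
Take the algebra $Z$ which Proposition \ref{prop:splitting} associates
to $B_0$.
The ideal $\pi_0\ideal{Z}$ is nilpotent, as a quotient of
$\pi_0\ideal{B_1}$.

Suppose that $Z\not\simeq k$.
Then $H=\pi_*Z\tensor\pi_*\Br Z$ is a conilpotent bialgebra in degrees
$\ge0$.
Its support has a least positive element $t_0$.
Indeed, if $Z$ is discrete, then
$\pi_1\Br Z=\pi_0\ideal{Z}/(\pi_0\ideal{Z})^2\ne0$.
Suppose that the support of $H$ misses $(t,2t+1]$ for some $t\ge t_0$.
Let $b$ and $f$ be the largest degrees $\le t$ in the supports of $Z$
and $\Br Z$.
Lemma \ref{lem:corner-connective} gives $b=f=0$, contrary to
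$t\ge t_0$.
By Lemma \ref{lem:syndetic}, $H^{\tensor3}$ is positively syndetic.
As $Z\tensor\Br Z$ is a retract of $B_1\tensor B_2$, the complex
$(B_1\tensor B_2)^{\tensor3}$ is positively syndetic too.

Suppose that $Z\simeq k$.
Then $\ideal{B_1}$ is nonzero and lies in degrees $\le-1$.
So $H=H_1\tensor H_2$ is a conilpotent bialgebra in degrees $\le0$,
whose support has a greatest negative element $-t_0$.
Since $2<n$, the augmentation ideal of its degree zero part is
nilpotent.
There are thus only finitely many generators of degree zero, all of
finite height.
If $H$ is infinite dimensional in some degree, then it is negatively
syndetic by Lemma \ref{lem:syndetic} \eqref{item:easy}.
Otherwise, apply Lemma \ref{lem:corner-coconnective} to $X=B_1$, with
$-a$ and $-f$ the lowest degrees $\ge-t$ in the supports of $B_1$ and
$B_2$.
It shows that the support of $H$ meets $[-2t-1,-t)$ for every
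$t\ge t_0$.
Hence $(B_1\tensor B_2)^{\tensor3}$ is negatively syndetic.

\medskip

Let now $n=2$, in characteristic zero.
A generator of $H_1$ of even degree has infinite height.
Its degree is nonzero by Lemma \ref{lem:descend}, so its powers make
$B_1$ syndetic in one direction.

Suppose then that all the generators $x_\alpha$ have odd degree.
The algebra $\gr H_1$ is exterior, and $\Tor^{\gr H_1}(k,k)$ is a
divided power algebra on classes of even total degrees $|x_\alpha|+1$.
Consider the spectral sequences
\[
\Tor^{\gr H_1}(k,k)\Longrightarrow\Tor^{H_1}(k,k)
\qquad\text{and}\qquad
\Tor^{H_1}(k,k)\Longrightarrow\pi_*B_2.
\]
Both come from exhaustive increasing filtrations indexed by the
non-negative integers, and both collapse by parity.
So the support of $B_2$ contains all non-negative multiples of each
$|x_\alpha|+1$.
If some $|x_\alpha|\ne-1$, then $B_2$ is syndetic in one direction.
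If all generators have degree $-1$, then $\ideal{B_1}$ lies in degrees
$\le-1$, and $A$ is of coconnective type directly by Lemma
\ref{lem:descend}.
\end{proof}

\begin{remark}\label{rem:surfaces}
For $n=2$ in positive characteristic, only the existence of a syndetic
member of $\cat{V}$ is missing, since Proposition
\ref{prop:one-sided} holds over every field.
Let $k[u]$ be the constant algebra given by a polynomial ring with
$|u|=2$, respectively $|u|=-2$.
If $A\tensor k[u]$ satisfies duality, then that proposition applies to
it.
Its retract $A$ is then of connective type, respectively of
coconnective type.
So in this case too, neither class can be enlarged to one which
satisfies duality and is closed under tensor products.
\end{remark}

\end{document}
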